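\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\bf TWO-POINT CONFIGURATIONS IN A RANDOM SET\\ BY DOUBLE COUNTING}
\vskip 12pt
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\medskip

We give a short proof of Nguyen's theorem that, with high probability,
every dense subset of a random set of at least $Cn^{1-1/k}$ integers
from $\{1,\dots,n\}$ contains a pair $a$, $a+d^k$ with $d\ge 1$. A single
injection replaces the vertex-by-vertex procedures of Nguyen and of
Kleitman and Winston. The only result quoted in the proof is the
qualitative S\'ark\"ozy--Furstenberg theorem.

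\section{Introduction}

Fix an integer $k\ge 2$ and write $[n]=\{1,\dots,n\}$. Let $\wp$ stand
for the configuration $(a,a+d^k)$, with $d$ a positive integer.
S\'ark\"ozy \cite{Sa} and Furstenberg \cite{Fu} proved that a dense set
of integers cannot avoid it.

\begin{theorem}[S\'ark\"ozy--Furstenberg theorem, qualitative version]
\label{theorem:SF}
For every $\eta>0$ and every sufficiently large integer $M$, a subset of
$[M]$ with no instance of $\wp$ has at most $\eta M$ elements.
\end{theorem}

Following \cite{Ng}, call a finite set $R$ of integers
\emph{$(\delta,\wp)$-dense} if $\wp$ occurs in every $A\subset R$ with
$|A|\ge\delta|R|$.

\begin{question}
How large must a random subset of $[n]$ be in order to be
$(\delta,\wp)$-dense?
\end{question}

Kohayakawa, {\L}uczak and R\"odl \cite{KLR} settled the corresponding
question for three-term progressions. For $\wp$, Hamel and {\L}aba
\cite{HL} showed that size $n^{1-\theta}$ suffices for some small
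$\theta=\theta(k)>0$. In the other direction, a random $r$-element set
has on average at most $r^2n^{1/k-1}$ instances of $\wp$. So if
$r=o(n^{1-1/k})$, one can typically destroy them all by deleting $o(r)$
elements. Nguyen \cite{Ng} proved that $n^{1-1/k}$ is the right order of
magnitude. This note gives a simpler proof of his theorem, which we state
with an explicit error probability.

\begin{theorem}[Main theorem]\label{theorem:main}
For every $0<\delta\le 1$ there is a constant $C=C(\delta,k)$ such that,
whenever $Cn^{1-1/k}\le r\le n$, a uniformly random $r$-element subset
of $[n]$ is $(\delta,\wp)$-dense with probability at least
$1-2^{-\delta r/3}$.
\end{theorem}

The theorem can now be derived from general transference theorems
\cite{CG,Sc} or from hypergraph containers \cite{BMS,ST}; see
\cite{CS,NP} for short proofs of the latter. The simplest earlier
arguments we know count independent sets in a graph directly. Nguyen
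exposes a set one vertex at a time, classifies each step by how much the
neighborhood grows, and sums over the possible patterns of steps. The
method of Kleitman and Winston \cite{KW}, presented in
\cite[Section 2]{Sam}, encodes each independent set by a maximum-degree
algorithm. One then checks that the output can be decoded and follows the
shrinking set of available vertices.

Our proof needs no such procedure. We compare the numbers of independent
sets of two consecutive sizes, using one observation: \emph{if adjacent
vertices $u$ and $v$ can each be added to an independent set $I$, then
$u$ is the only neighbor of $v$ in $I\cup\{u\}$.}

We are not aware of an earlier use of this observation for the present
purpose. The other ingredients are known. The reduction to counting
independent sets and the final union bound follow \cite{Ng}. The
averaging in Claim \ref{claim:average} is that of Varnavides \cite{Va},
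applied to square differences in \cite{HL}. The vertices that can be
added to a random independent set are a standard object in the occupancy
method (see \cite{DJPR}), and Campos and Samotij \cite{CS} use occupancy
probabilities to steer a container algorithm.

\section{A Combinatorial Lemma}

For a graph $G$, let $e(U)$ be the number of edges inside a vertex set
$U$, and let $i_s$ be the number of independent sets of size $s$.

\begin{lemma}\label{lemma:graph}
Let $\ep,D>0$, and let $G$ be a graph on $[n]$ such that
\begin{equation}\label{eq:hyp}
|U|\le \ep n+\frac{e(U)}{D}\qquad\text{for all }U\subset[n].
\end{equation}
Then $(s-n/D)\,i_s\le \ep n\, i_{s-1}$ for every $s\ge1$.
\end{lemma}

\begin{proof}
Let $I$ range over the independent sets of size $s-1$, and let $F(I)$ be
the set of vertices $u\notin I$ for which $I\cup\{u\}$ is independent.
Then
\[
\sum_I |F(I)|=s\,i_s
\qquad\text{and}\qquad
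\sum_I e(F(I))\le n\,i_s .
\]
The identity holds because an independent set of size $s$ can be written
as $I\cup\{u\}$ in exactly $s$ ways. For the inequality, given $I$ and an
edge $uv$ inside $F(I)$ with $u<v$, record the pair $(I\cup\{u\},v)$.
There are at most $n\,i_s$ possible records. Since $v$ has no neighbor in
$I$, its only neighbor in $I\cup\{u\}$ is $u$. Hence the record
determines $v$, $u$ and $I$.

Summing \eqref{eq:hyp} with $U=F(I)$ over all $I$ now gives
$s\,i_s\le \ep n\,i_{s-1}+(n/D)\,i_s$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

Put $\ep=\delta^2/162$, fix a positive integer $M$ for which Theorem
\ref{theorem:SF} holds with $\eta=\ep/2$, and let $C=6M^2/\delta$. The
assumption $Cn^{1-1/k}\le r\le n$ forces $n\ge C^k\ge M$, so
\[
T:=\lfloor (n/M)^{1/k}\rfloor\ge \frac{n^{1/k}}{2M}.
\]
Let $G$ be the graph on $[n]$ in which two integers are adjacent when
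they differ by a positive $k$th power. Its independent sets are exactly
the sets that avoid $\wp$.

\begin{claim}\label{claim:average}
The graph $G$ satisfies \eqref{eq:hyp} with $D=T/M$.
\end{claim}

\begin{proof}
Let $U\subset[n]$. For each of the $2nT$ pairs of integers $(x,t)$ with
$-n\le x<n$ and $t\in[T]$, consider the progression
$Q=\{x+jt^k: j\in[M]\}$. Delete from $U\cap Q$ one endpoint of each edge
inside it. The indices $j$ of the remaining elements avoid $\wp$, because
indices differing by $d^k$ give elements differing by $(dt)^k$. By the
choice of $M$,
\[
|U\cap Q|\le \ep M/2+e(U\cap Q).
\]
As $MT^k\le n$, every element of $[n]$ lies in exactly $MT$ of the
progressions, one for each choice of $j$ and $t$. Every edge lies in at
most $M^2$ of them, since the indices of its endpoints determine $t$ and
$x$. Summing over $(x,t)$ gives $MT|U|\le \ep MTn+M^2e(U)$, as required.
\end{proof}

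Let $q=\lceil\delta r/3\rceil$. Since $\delta r\ge 6M^2n^{1-1/k}\ge 6$,
we have
\[
n/D\le 2M^2n^{1-1/k}\le q\qquad\text{and}\qquad 2q\le\delta r.
\]
Lemma \ref{lemma:graph} therefore gives
$j\,i_{q+j}\le\ep n\,i_{q+j-1}$ for $j=1,\dots,q$. Together with the
trivial bound $i_q\le n^q/q!$, this yields
\[
i_{2q}\le\frac{(\ep n)^q}{q!}\,i_q\le\frac{\ep^q n^{2q}}{(q!)^2}.
\]

If the random $r$-element set $R$ is not $(\delta,\wp)$-dense, then it
contains an independent set of size $2q$. A given set of that size lies
in $R$ with probability at most $(r/n)^{2q}$. Using $q!\ge(q/3)^q$ and
$q\ge\delta r/3$, we conclude that the probability of failure is at most
\[
i_{2q}\Bigl(\frac rn\Bigr)^{2q}
\le\Bigl(\frac{9\ep r^2}{q^2}\Bigr)^{q}
\le\Bigl(\frac{81\ep}{\delta^2}\Bigr)^{q}
=2^{-q}\le 2^{-\delta r/3}.
\]
This proves Theorem \ref{theorem:main}. \qed

\begin{remark}
Nguyen notes that his method also handles $(a,a+P(d))$ for an integer
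polynomial $P$ of degree $k$ with $P(0)=0$. Ours does too, given the same
input \cite[Theorem 1.2]{Ng}: there is $c=c(\ep,P)>0$ such that, for
large $n$, every $U\subset[n]$ with $|U|\ge\ep n$ contains at least
$cn^{1+1/k}$ pairs $\{a,a+P(d)\}$ with $P(d)\ne0$. The graph of these
pairs then satisfies \eqref{eq:hyp} with $D=cn^{1/k}$. This replaces
Claim \ref{claim:average}, and the rest of the proof applies once $C$ is
large enough in terms of $\delta$ and $P$.
\end{remark}

\end{document}
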